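\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Cosmic positrons from decaying LSP\\ through a $B-L$ chain in SO(10) SUSY GUT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable SO(10) SUSY GUT in which a thermally produced gaugino $\chi$ decays to a lepton pair and a neutral fermion, and in which group theory suppresses the quark modes. A chain of vector-like spinors inserts the $B-L$ VEV of ${\bf 45}_H$ $k$ times between matter and a singlet sector. The ratio of primary hadronic to leptonic widths is then at most $3(k+1)^2/81^k$, even for degenerate squarks and sleptons. The Higgs doublets do not couple to the singlets, and one-loop gauge running preserves both properties. For a bino, an example with $k=2$ gives the ratio $3\times10^{-4}$, against $0.1$ for mediation by SO(10) gauginos and $5\times10^{-3}$ for a GUT scale coupling to $e^c$ alone. The protecting symmetry allows all fermion masses and three heavy right-handed neutrinos.
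\end{abstract}

\section{Introduction}

A weakly interacting massive particle freezes out with roughly the observed dark matter (DM) density. The standard candidate is the lightest superparticle (LSP) $\chi$ of the minimal supersymmetric standard model (MSSM). If $\chi$ decays through a dimension 6 operator generated near the grand unified theory (GUT) scale, its lifetime falls in the range tested by cosmic rays \cite{Arv}.

The positron excess found by PAMELA \cite{PAMELA} and measured by AMS-02 \cite{AMS} could be such a signal only for special final states. Among three-body decays to a fermion pair and a massive invisible particle, Ref.~\cite{Cheng} found that only the $ee$, $\mu\mu$ and $e\mu$ channels can fit the excess and pass the antiproton and gamma ray limits. Stronger gamma ray limits have been derived since \cite{BH}; we return to them in Section~\ref{sec:rate}.

Such final states are hard to obtain in SO(10), where quarks and leptons share one multiplet. In Kyae's model \cite{KyaeTalk,Kyae}, a bino decays through superheavy gauginos and a VEV of a right-handed (RH) sneutrino. The hadronic fraction is kept below the required 10\% by a low SU(2)$_R$ breaking scale and a selectron much lighter than the squarks and higgsinos. The SO(10) models of Ref.~\cite{Arv} also use light sleptons. Other constructions single out the leptons with flipped SU(5) \cite{flipped}, with extra lepton-like fields \cite{CKS,Ibe}, or with leptonic symmetries outside SO(10) \cite{CKS,discrete}.

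In this article we show that the VEV already needed for doublet/triplet splitting in SO(10) \cite{DW} can make the decay leptonic. The main results are the coupling in Eq.~(\ref{c}), its stability in Eq.~(\ref{trace}), and the bound in Eq.~(\ref{main}). They are derived with tree level matching and one-loop running. Higher order effects are only estimated, and are marked as such.

Several ingredients are borrowed. The factor 3 between leptons and quarks is that of Georgi and Jarlskog \cite{GJ}. Mixing with vector-like spinors through ${\bf 45}_H$, and chains of such spinors, are known from fermion mass models \cite{FN,BB}. Selecting GUT operators by holomorphy follows Ref.~\cite{GR}. Decay operators of the form (\ref{portal}) appear in Refs.~\cite{Arv,goldstini}, and our singlet sector is adapted from Ref.~\cite{Kyae}. The cancellation of gauge loops for an axial lepton current is known in non-SUSY effective theories \cite{DP}. What is new, to our knowledge, is an SO(10) theory which enforces this cancellation and the suppression of quarks together, with no relation imposed among its couplings.

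\section{Two obstacles to leptonic decay}\label{sec:obst}

Let a light standard model (SM) singlet $X$ couple to the MSSM superfields $\phi$ through
\begin{equation}\label{portal}
K\supset X^\dagger X\sum_\phi c_\phi\,\phi^\dagger\phi .
\end{equation}
Then $\chi$ decays by sfermion exchange to $f\bar f$ and the fermion of $X$. We denote by $R$ the ratio of the widths with $f$ a quark and with $f$ a lepton. For a bino and equal sfermion masses, Section~\ref{sec:cond} gives
\begin{equation}\label{Rbino}
R=\sum_{\rm quarks}Y_\phi^2c_\phi^2\Big/\sum_{\rm leptons}Y_\phi^2c_\phi^2 ,
\end{equation}
where $Y$ is the hypercharge and the sums include color, isospin and family.

{\bf (1) Mediation by the gauge multiplet.} In Refs.~\cite{KyaeTalk,Kyae}, $X$ is the RH neutrino $\nu^c_1$, and a global symmetry must forbid $l_ih_u\nu_1^c$. The charged SU(2)$_R$ gaugino $\tilde E^c$ has the two couplings $\tilde e_1^{c*}\nu_1^c\tilde E^c$ and $h_u^{+*}\tilde h_d^0\tilde E^c$. If both are invariant under an Abelian symmetry, R or non-R, the superfield charges $z$ obey $z(\nu_1^c)-z(e_1^c)=z(h_d)-z(h_u)$. Hence
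\begin{equation}\label{nogo}
z(l_ih_u\nu_1^c)=z(l_ih_de_1^c)\qquad\mbox{for every }i .
\end{equation}
{\it Any such symmetry which decouples $\nu_1^c$ leaves a charged lepton massless.} A spurion which restores that mass allows $l_ih_u\nu_1^c$ as well.

The gauge multiplet also couples to quarks. Take $\langle{\bf 16}_H\rangle=\langle\overline{\bf 16}_H\rangle=v$ and unified gauge couplings. The heavy vector superfields enter $K$ as $2gV^aJ^a+2g^2\sum_H\langle H^\dagger V^2H\rangle$, with $J^a=\sum\phi^\dagger T^a\phi$. Eliminating the colorless ones gives
\begin{equation}
K\supset-\frac{|\nu_1^{c\dagger}e_1^c|^2}{v^2}-\frac{1}{100v^2}\Big(\sum_\phi Q_\phi\,\phi^\dagger\phi\Big)^2 ,
\end{equation}
where $Q=-1,3,-5$ for the ${\bf 10}$, $\overline{\bf 5}$, ${\bf 1}$ of SU(5), and $Q=\pm2$ for $h_{u,d}$. Thus $10v^2c_\phi$ equals $-11$ for $e_1^c$ and $Q_\phi$ for the other MSSM fields. Eq.~(\ref{Rbino}) yields $R=13.5/136.5\approx0.1$.

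{\bf (2) Regeneration by running.} A coupling which is purely leptonic at a high scale $M$ need not remain so. A background $X=\theta^2F$ turns Eq.~(\ref{portal}) into soft masses $-c_\phi|F|^2$. Up to a common rescaling of $X$, the $c_\phi$ therefore obey the homogeneous part of the renormalization group (RG) equations for soft masses \cite{MV}:
\begin{equation}\label{RG}
16\pi^2\frac{dc_\phi}{d\ln\mu}=2g_Y^2\,Y_\phi\,S+\mbox{Yukawa terms},\qquad S\equiv\sum_\phi Y_\phi c_\phi .
\end{equation}
In the MSSM $\sum Y_\phi^2=11$ and $16\pi^2dg_Y^2/d\ln\mu=22g_Y^4$, so $S\propto g_Y^2$. Without the Yukawa terms the solution is
\begin{equation}\label{sol}
c_\phi(\mu)=c_\phi(M)-\eta\,Y_\phi\,S(M),\qquad
\eta=\frac1{11}\left[1-\frac{g_Y^2(\mu)}{g_Y^2(M)}\right].
\end{equation}
Between the GUT and TeV scales $\eta\approx0.05$. Suppose that only one $e^c$ couples at $M$, as is natural in flipped SU(5). The sum of $Y_\phi^4$ over the quarks is $137/72$, and so
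\begin{equation}
R=\frac{(137/72)\,\eta^2}{(1-\eta)^2+(19/8)\,\eta^2}\approx5\times10^{-3}.
\end{equation}
Couplings to the Higgs doublets are generated too.

Accordingly, we look for a model in which $X$ is an SO(10) singlet, the quark couplings are small, and $S=0$.

\section{LSP DM scenario: SO(10) SUSY GUT with a $B-L$ chain}

\subsection{Leptons vs. quarks in $\langle{\bf 45}_H\rangle$}

We start from any SO(10) model with matter ${\bf 16}_i$ $(i=1,2,3)$, exact matter parity, and a Higgs sector with the following two properties.

First, it contains an adjoint $A={\bf 45}_H$ with a Dimopoulos--Wilczek VEV \cite{DW}. On a spinor this acts as
\begin{equation}
\langle A\rangle=v_A\,b,\qquad b\equiv B-L=
\begin{cases}\pm1&\mbox{for } l,\ e^c,\ \nu^c,\\ \pm1/3&\mbox{for } q,\ u^c,\ d^c.\end{cases}
\end{equation}
{\it Thus $b^2$ distinguishes leptons from quarks, but not $l$ from $e^c$.}

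Second, $A$ has a nonzero charge under some Abelian symmetry, and no other Higgs field in ${\bf 1}$, ${\bf 45}$ or ${\bf 210}$ has the same charges. Doublet/triplet splitting already calls for a symmetry of this kind, to keep a doublet mass from accompanying ${\bf 10}\,A\,{\bf 10}'$. We write it as a $Z_2$.\footnote{For another Abelian group, give $\Psi_j$ the charges of $A^j\Psi_0$ for $j\le k$, give $\Psi_{k+1}$ those of $\Psi_k$, and give each $\overline\Psi_j$ the opposite charges to $\Psi_j$.}

We add two singlets $X$, $\Sigma$ of even matter parity, and $k+1$ pairs $\Psi_j({\bf 16})$, $\overline\Psi_j(\overline{\bf 16})$ of odd matter parity. The charges are listed in Table~\ref{tab:charges}. The symmetry U(1)$_M$ is broken only by mass parameters $M_j$ of charge $+1$, which may be regarded as coming from the VEV of one singlet. All fields of the original model are neutral under U(1)$_M\times$U(1)$_D$.

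\begin{table}[h]
\begin{center}
\begin{tabular}{c|ccccccccc}\hline
 &${\bf 16}_i$&$A$&$\Psi_j$&$\overline\Psi_j$&$\Psi_{k+1}$&$\overline\Psi_{k+1}$&$X$&$\Sigma$&$M_j,\,M_{k+1}$\\ \hline\hline
$Z_2$&$+$&$-$&$(-)^j$&$(-)^j$&$(-)^k$&$(-)^k$&$+$&$+$&$+$\\
U(1)$_M$&0&0&$-j$&$j-1$&$-k-1$&$k$&0&0&1\\
U(1)$_D$&0&0&0&0&2&$-2$&2&$-1$&0\\ \hline
\end{tabular}
\end{center}
\caption{Charge assignment, with $1\le j\le k$.}\label{tab:charges}
\end{table}

The product $\overline\Psi_j\Psi_n$ has U(1)$_M$ charge $j-1-n$, where $n=0$ stands for ${\bf 16}_i$. Only non-negative powers of the masses can appear in the superpotential. Hence terms with $n<j-1$, which would shorten the chain, are absent at all orders. At the renormalizable level $n=j$ needs a mass, while $n=j-1$ needs $A$ for $j\le k$ and $X$ for $j=k+1$. The general superpotential of the new fields is therefore
\begin{equation}\label{W}
W=\sum_{j=1}^k\overline\Psi_j\big(M_j\Psi_j-\kappa_jA\Psi_{j-1}\big)
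+\overline\Psi_{k+1}\big(M_{k+1}\Psi_{k+1}-\kappa_XX\Psi_k\big)+\lambda X\Sigma^2 ,
\end{equation}
apart from a possible Yukawa coupling of $\overline\Psi_1\overline\Psi_1$ to a Higgs field, which drops out below. Here $\Psi_0\equiv u_i{\bf 16}_i$, and the unit vector $u$ is defined by the coupling to $\overline\Psi_1$.

\subsection{LSP decay through the chain}

We integrate out the heavy spinors. The equation $\partial W/\partial\Psi_{k+1}=0$ gives $\overline\Psi_{k+1}=0$. The equations for $\Psi_k,\dots,\Psi_1$ then give $\overline\Psi_k=\dots=\overline\Psi_1=0$ in turn. The equations for $\overline\Psi_j$ give
\begin{equation}
\Psi_j=a_jb^j\,\Psi_0\quad(j\le k),\qquad
\Psi_{k+1}=\frac{\kappa_XX}{M_{k+1}}\,a_kb^k\,\Psi_0 ,
\end{equation}
where $a_j\equiv x_1\cdots x_j$ and $x_j\equiv\kappa_jv_A/M_j$. Only $\lambda X\Sigma^2$ survives in Eq.~(\ref{W}). The kinetic terms of $\Psi_0,\dots,\Psi_{k+1}$ become
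\begin{equation}
K=\Psi_0^\dagger\left[Z(b)+\Big|\frac{\kappa_Xa_k}{M_{k+1}}\Big|^2b^{2k}X^\dagger X\right]\Psi_0,\qquad
Z(b)=1+\sum_{j=1}^k|a_j|^2b^{2j}.
\end{equation}
After normalizing $\Psi_0$ we obtain Eq.~(\ref{portal}). The components of $\Psi_0$ have
\begin{equation}\label{c}
c_\phi=\Big|\frac{\kappa_Xa_k}{M_{k+1}}\Big|^2\frac{b_\phi^{2k}}{Z(b_\phi)}\equiv
\begin{cases}1/\Lambda^2&\mbox{for leptons},\\ \rho/\Lambda^2&\mbox{for quarks},\end{cases}
\qquad\rho=\frac1{9^k}\frac{Z(1)}{Z(1/3)} .
\end{equation}
The two other families and the Higgs doublets have $c_\phi=0$. The superheavy gauge multiplets add nothing at tree level, since $X$ does not appear in their currents. For $|x_j|\le1$ we have $Z(1)\le k+1$ and $Z(1/3)\ge1$, so
\begin{equation}\label{rho}
\rho\le(k+1)/9^k .
\end{equation}

No operator of lower dimension connects the singlets to the MSSM. The lowest U(1)$_D$ invariants are $X^\dagger X$ and $\Sigma^\dagger\Sigma$ in $K$, and $X\Sigma^2$ in $W$. Multiplied by an MSSM bilinear, each has dimension 6. With Planck scale coefficients these operators are weaker than the leptonic coupling by $\Lambda^2/M_P^2$.

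Including soft terms, the potential of the singlets is
\begin{equation}
V=\lambda^2|\Sigma|^4-m_\Sigma^2|\Sigma|^2+\big(m_X^2+4\lambda^2|\Sigma|^2\big)|X|^2+\big(\lambda A_\lambda X\Sigma^2+{\rm h.c.}\big),
\end{equation}
with $\lambda$, $m_\Sigma^2$, $m_X^2>0$. For $A_\lambda=0$ the minimum is at $X=0$, $|\Sigma|^2=m_\Sigma^2/2\lambda^2$. The fermions of $X$ and $\Sigma$ form a Dirac particle $\psi$ of mass $m_\psi=2\lambda|\langle\Sigma\rangle|=\sqrt2\,m_\Sigma$. The auxiliary field of $X$ is $F=-\lambda\langle\Sigma^*\rangle^2$. Keeping $A_\lambda$ in the equation for $X$, we find
\begin{equation}\label{F}
|F|=\frac{m_\psi^2}{4\lambda},\qquad\langle X\rangle=\frac{A_\lambda^*\,F}{m_X^2+m_\psi^2}.
\end{equation}
For $\langle X\rangle=0$, the only vertex in Eq.~(\ref{portal}) with one $\psi$ and no other singlet particle comes from $X^\dagger\to\bar\theta^2F^*$:
\begin{equation}\label{vertex}
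{\cal L}=-\sum_\phi c_\phi F^*\,\tilde\phi^*\,\psi_Xf_\phi+{\rm h.c.}
\end{equation}
Here $\tilde\phi$ and $f_\phi$ are the scalar and fermion of $\phi$. Soft terms of the heavy fields correct this vertex only in proportion to $\langle X\rangle$. R-parity is exact. We continue to call $\chi$ the LSP, although it decays to the lighter R-odd state $\psi$.

\subsection{The conditions for leptonic decay}\label{sec:cond}

We make the following assumptions.

\begin{itemize}
\item $\chi$ is gaugino-like, with bino and wino components $N_1$ and $N_2$. It is heavier than $\psi$, and lighter than the gravitino and the scalar $X$.
\item The squarks are not lighter than the sleptons. {\it Equal masses are allowed.}
\item $\Psi_0$ is a light family, whose Yukawa couplings we neglect.
\item $|x_j|\le1$, and $|M_{k+1}|\ll|M_1|,\dots,|M_k|\ll M_{\rm GUT}$. One order of magnitude at each step is sufficient.
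\item $A_\lambda$ is small enough that $\langle X\rangle$ can be neglected. We quantify this below.
\end{itemize}

We first show that Eq.~(\ref{c}) holds at the TeV scale. While the chain fields are active, only wave functions are renormalized. The ratios $x_j$ and $\kappa_X/M_{k+1}$ each compare two couplings of the same $\overline\Psi_j$ to fields with identical gauge charges. The gauge renormalization factors thus cancel in them. Below $M_{k+1}$, Eq.~(\ref{RG}) applies. Its Yukawa terms are proportional either to $c_{h_{u,d}}$ or to Yukawa couplings of $\Psi_0$, and so drop out. Its gauge term is proportional to
\begin{equation}\label{trace}
\Lambda^2S=\Big[2\big(-\tfrac12\big)+1\Big]+\rho\Big[6\cdot\tfrac16+3\big(-\tfrac23\big)+3\cdot\tfrac13\Big]=0 .
\end{equation}
Both brackets vanish for arbitrary couplings in Eq.~(\ref{W}), because $c_\phi$ depends only on $b_\phi^2$. {\it Hence $\rho$ does not run, and no Higgs coupling is generated.}

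Next we compute the width of $\chi(p)\to f(p_1)\bar f(p_2)\psi(p_3)$. The coupling of $\chi$ to $\tilde\phi^*f_\phi$ has modulus $g_\phi=\sqrt2\,|N_1g_YY_\phi+N_2g_2T_{3\phi}|$. Let $s=(p_2+p_3)^2$. The spin sums at the two vertices are $2p\cdot p_1=m_\chi^2-s$ and $2p_2\cdot p_3=s-m_\psi^2$, so
\begin{equation}
\sum_{\rm spins}|{\cal M}|^2=g_\phi^2c_\phi^2|F|^2\,\frac{(m_\chi^2-s)(s-m_\psi^2)}{(m_{\tilde\phi}^2-s)^2}.
\end{equation}
The phase space measure is $ds\,dt/(256\pi^3m_\chi^3)$, where $t=(p_1+p_2)^2$ runs from $0$ to $(m_\chi^2-s)(s-m_\psi^2)/s$. The conjugate channel with $\bar\psi$ has the same rate and does not interfere. Adding it cancels the $1/2$ of the spin average. With $r\equiv m_\psi^2/m_\chi^2$,
\begin{equation}\label{width}
\Gamma_\phi=\frac{g_\phi^2c_\phi^2|F|^2m_\chi}{256\pi^3}\,
I\Big(\frac{m_{\tilde\phi}^2}{m_\chi^2}\Big),\qquad
I(w)=\int_r^1dy\,\frac{(1-y)^2(y-r)^2}{y\,(w-y)^2}.
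\end{equation}
For equal sfermion masses the kinematic factor is common to all channels, which gives Eq.~(\ref{Rbino}). If the sfermion of $\Psi_0$ is not a mass eigenstate, $I$ is replaced by a weighted average over the eigenstates.

The function $I(w)$ decreases for $w>1$, so its value for any squark is at most its value for any slepton. The bino--wino cross term in $g_\phi^2$ cancels within each doublet, and for one family
\begin{equation}
\sum_{\rm leptons}g_\phi^2=3g_Y^2|N_1|^2+g_2^2|N_2|^2,\qquad
\sum_{\rm quarks}g_\phi^2=\tfrac{11}3g_Y^2|N_1|^2+3g_2^2|N_2|^2 .
\end{equation}
Together with Eqs.~(\ref{c}) and (\ref{rho}), this yields
\begin{equation}\label{main}
\boxed{\;R\le\rho^2\,\frac{\frac{11}3g_Y^2|N_1|^2+3g_2^2|N_2|^2}{3g_Y^2|N_1|^2+g_2^2|N_2|^2}\le3\rho^2\le\frac{3(k+1)^2}{81^k}\;}
\end{equation}
For a bino and equal sfermion masses, $R=11\rho^2/9$. Table~\ref{tab:R} compares this with the couplings of Section~\ref{sec:obst}. With $k=2$, $R$ is about 300 times smaller than for gauge multiplet mediation. It is also about 17 times smaller than for a coupling to $e^c$ alone, although the latter has no quark component at the GUT scale.

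\begin{table}[h]
\begin{center}
\begin{tabular}{lccc}\hline
Origin of the coupling&$\rho$&$|c_{h_{u,d}}/c_{e^c}|$&$R$\\ \hline\hline
SO(10) gauge multiplet (tree level)&--&$0.18$&$1\times10^{-1}$\\
$e^c$ alone at the GUT scale&--&$0.03$&$5\times10^{-3}$\\ \hline
$B-L$ chain, $k=1$&$5/37$&0&$2\times10^{-2}$\\
$B-L$ chain, $k=2$&$21/1333$&0&$3\times10^{-4}$\\
$B-L$ chain, $k=3$&$85/47989$&0&$4\times10^{-6}$\\ \hline
\end{tabular}
\end{center}
\caption{Primary hadronic to leptonic ratio for a bino and equal sfermion masses. The chain has $|x_j|=1/2$. All rows but the first include one-loop gauge running.}\label{tab:R}
\end{table}

The following effects lie outside this calculation. We give only estimates for them.

\medskip
{\bf 1.} {\it Higher orders in $c_\phi$.} Loops of GUT gauge fields turn leptons into quarks, but they decouple as $M_{k+1}^2/M_{\rm GUT}^2$ relative to the tree term. This is why the chain was taken to be light. Two-loop running \cite{MV} shifts $\Lambda^2c_\phi$ by about $3(\alpha_2/4\pi)^2\ln(M_{k+1}/m_\chi)\approx6\times10^{-4}$. Finite thresholds give $\Lambda^2S\sim\alpha_2/\pi$, and hence a similar shift through Eq.~(\ref{sol}). These shifts are well below $\rho$ for $k\le2$ and approach it for $k=3$. A longer chain would not lower $R$ much below $10^{-6}$.

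{\bf 2.} {\it Nonzero $\langle X\rangle$.} The rescaling anomaly then induces $\chi\to\psi\gamma$ and $\psi Z$. For a bino the branching ratio is a few times $\alpha_Y|\langle X\rangle m_{\tilde l}^2/(Fm_\chi)|^2$. By Eq.~(\ref{F}), this is $10^{-3}$ or less for the spectrum of Section~\ref{sec:rate} with $m_X=6$ TeV and $|A_\lambda|\lesssim1$ TeV.

{\bf 3.} {\it Emission of a $\Sigma$ scalar.} The radial mode or the U(1)$_D$ Goldstone boson can accompany the decay. These channels involve the same $c_\phi$ and are suppressed by about $m_\chi^2/(16\pi^2|\langle\Sigma\rangle|^2)$.

{\bf 4.} {\it Electroweak radiation.} The leptons radiate $W$ and $Z$ bosons, and lepton loops give two-body decays at the $10^{-3}$ level \cite{Garny}. These secondary sources of hadrons and photons come with the leptonic mode itself and are not counted in $R$. For $k\ge2$ we expect them to exceed the primary quark contribution. The fits of Ref.~\cite{Cheng} include electroweak radiation.

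\subsection{Seesaw mechanism and gauge coupling unification}

The ${\bf 16}_i$ and the Higgs fields are neutral under U(1)$_M\times$U(1)$_D$. All Yukawa couplings and Majorana masses of the original model are therefore retained, and Eq.~(\ref{nogo}) is harmless. The chain only multiplies each MSSM field by an invertible matrix $P_\phi$ in family space, equal to $Z(b_\phi)^{-1/2}$ along $\Psi_0$ and to 1 on the other two families. The ranks of the mass matrices are unchanged. In the seesaw formula the factor for $\nu^c$ cancels, leaving
\begin{equation}
m_\nu=-\langle h_u\rangle^2\,P_l^T\,y_\nu M_R^{-1}y_\nu^T\,P_l ,
\end{equation}
where $y_\nu$ and $M_R$ are the original $3\times3$ matrices. All three RH neutrinos can be heavy. Moreover, $\langle{\bf 16}_H\rangle$ does not enter Eq.~(\ref{c}), and may lie at the GUT scale.

The chain consists of complete SO(10) multiplets, slightly split by $b$. For each SM component, the first $k$ links form a $k\times(k+1)$ mass matrix. Its maximal minors have moduli $|M_1\cdots M_k\,a_jb^j|$, with $j=0,\dots,k$ and $a_0=1$. By the Cauchy--Binet formula, the product of the heavy masses is $|M_1\cdots M_k|\,Z(b)^{1/2}$. The non-universal one-loop threshold is then
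\begin{equation}
|\delta\alpha_a^{-1}|=\frac{T_a}{2\pi}\ln\frac{Z(1)}{Z(1/3)},\qquad(T_1,T_2,T_3)=\big(\tfrac9{10},\tfrac12,0\big),
\end{equation}
where $T_a$ is the Dynkin index of the leptons in a ${\bf 16}$. For $k=2$ and $|x_j|=1/2$ it is below $0.04$, so unification is preserved.

\subsection{LSP decay rate and the mediation scale}\label{sec:rate}

For a bino and a common slepton mass, Eqs.~(\ref{F}) and (\ref{width}) give
\begin{equation}
\Gamma_\chi=\frac{3g_Y^2}{4096\pi^3}\,\frac{m_\chi m_\psi^4}{\lambda^2\Lambda^4}\,I\Big(\frac{m_{\tilde l}^2}{m_\chi^2}\Big).
\end{equation}
A fraction $5/6$ of the decays produce charged leptons, and the rest produce neutrinos. If $\Psi_0$ is the second family, the visible channel is $\chi\to\mu^+\mu^-\psi$.

With an invisible particle of 1 TeV, Ref.~\cite{Cheng} finds best-fit mass splittings of 0.6--1.1 TeV for the electron and muon channels, and $m_\chi\tau=1.3\times10^{27}$ TeV\,sec. for $\mu^+\mu^-$. That fit uses a scalar parent, and the secondary spectra are found there to depend only weakly on this choice. We take it as a guide and choose the following values:

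\medskip
{\bf 1.} $m_\chi=2$ TeV, $m_\psi=1$ TeV, and 3 TeV for all squarks and sleptons.

{\bf 2.} $k=2$, $|x_{1,2}|=1/2$, $M_{1,2}=10^{15}$ GeV and $M_3=10^{14}$ GeV, so that $\Lambda=\sqrt{21}\,M_3/|\kappa_X|$.
\medskip

\noindent A bino of this mass can have the observed thermal density through coannihilation with the wino or gluino \cite{coann}. The coupling (\ref{portal}) is too weak to affect freeze-out. We assume that reheating leaves the singlet sector essentially empty. The chain lowers $\alpha_{10}^{-1}$ at the GUT scale from about 26 to about 19.

Integration by partial fractions at $r=1/4$ gives
\begin{equation}
I(9/4)=\frac{269}{96}+\frac{\ln4}{81}-\frac{485}{81}\ln\frac85\approx5.0\times10^{-3}.
\end{equation}
With $g_Y^2=0.13$, the lifetime is
\begin{equation}\label{tau}
\tau_\chi\approx2\times10^{28}~{\rm sec.}\times\Big(\frac{\lambda}{0.01}\Big)^2\Big(\frac{\Lambda}{10^{16}~{\rm GeV}}\Big)^4 .
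\end{equation}
The muon rate of Ref.~\cite{Cheng} corresponds to $\tau_\chi\approx5\times10^{26}$ sec. For $\lambda=0.01$ this requires $\Lambda\approx4\times10^{15}$ GeV, or $|\kappa_X|\approx0.1$.

We have not refitted the cosmic ray data, and the model does not reduce the gamma rays produced by the leptons themselves. After modelling the astrophysical part of the isotropic gamma ray background, Ref.~\cite{BH} obtains $\tau\gtrsim10^{28}$ sec. for two-body decays. If a similar limit applies to the three-body channel, then that channel can supply only a small part of the positron excess, whatever its origin. In that case Eq.~(\ref{tau}) gives the bound $\Lambda\gtrsim8\times10^{15}~{\rm GeV}\times(0.01/\lambda)^{1/2}$. Eq.~(\ref{main}) is independent of the lifetime.

\section{Conclusion}

We have shown that LSP decay can be leptonic in SO(10) without a light slepton, a light RH neutrino or a low SU(2)$_R$ breaking scale. A chain of spinors makes the decay operator proportional to $(B-L)^{2k}$, up to wave function factors. This bounds the primary hadronic to leptonic ratio by $3(k+1)^2/81^k$ and leaves the Higgs doublets uncoupled. It also cancels the hypercharge trace through which one-loop running would restore the quark and Higgs couplings. The cost is $k+1$ pairs of heavy spinors and two light singlets. Unlike the symmetry needed for mediation by SO(10) gauginos, the one used here allows every charged fermion mass.

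\end{document}
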